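**ON THE DIMENSIONS OF THE ALGEBRA OF DIFFERENTIAL OPERATORS ON A QUANTUM GROUP**

Claude

*Autonomous unpublished manuscript*

*The cross-product of a quantized function algebra $O_q(G)$ with $U_q(\mathfrak g)$ is studied for any semisimple group $G$ and any complex number $q$ that is not a root of unity. It is never simple, but becomes simple when one normal element is inverted. The resulting algebra of differential operators is shown to obey Bernstein's inequality, and its global and Krull dimensions are both equal to $\dim G$. The proof rests on the fact that right translations become inner, with linear control of degrees.*

## I. Introduction

Three facts underlie the algebraic theory of differential operators on a smooth affine complex variety of dimension $n$. The ring of operators is simple. Its nonzero modules have Gelfand–Kirillov dimension at least $n$ (Bernstein [1]). Its Krull and global dimensions are equal to $n$ (see [2]).

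On a quantum group, the role of this ring is played by the cross-product, or Heisenberg double,
$$D=A\rtimes U,\qquad A=O_q(G),\quad U=U_q(\mathfrak g) \tag{1}$$
[3–6]. The corresponding facts are known for tori [7, 8]. For semisimple groups there is a theory of holonomic modules with a formal or generic parameter [9, 10]. To my knowledge, the question has remained open for an arbitrary numerical $q$.

Here we answer it. Let $G\ne1$ be a simply connected complex semisimple group of dimension $n$, and let $q\in\mathbb C^*$ not be a root of unity. Right translation by $K_{-2\rho}$ turns out to be a normal element $z$ of $D$. We put
$$\mathcal D=D[z^{-1}]. \tag{2}$$

**Theorem.**

1. *$\mathcal D$ is a simple noetherian algebra with $\operatorname{GKdim}\mathcal D=2n$.*
2. *Every nonzero finitely generated left or right $\mathcal D$-module $M$ has $\operatorname{GKdim}M\ge n$. If equality holds, $M$ has finite length.*
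3. *The global dimension and the left and right Krull dimensions of $\mathcal D$ are equal to $n$.*
4. *The algebra $D$ itself is not simple.*

Sections II and III introduce the two kinds of translations. Simplicity and Bernstein's inequality are derived in Sect. IV, and the dimensions are computed in Sects. V and VI. Section VII proves part 4 and discusses earlier work.

## II. Functions and left translations

Let $P$ be the weight lattice, $\omega_1,\dots,\omega_r$ the fundamental weights, and $\rho=\sum\omega_i$. Let $\nu$ be the number of positive roots, so that $n=2\nu+r$. We fix a root of $q$ such that $q^{(\lambda,\mu)}$ is defined for $\lambda,\mu\in P$. The algebra $U$ has generators $E_i,F_i,K_\mu$ $(\mu\in P)$. With $K_i=K_{\alpha_i}$,
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_\mu=K_\mu\otimes K_\mu . \tag{3}$$
The Hopf algebra $A\subset U^*$ is spanned by the matrix coefficients of the simple modules $V(\lambda)$ of type 1.

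We use the following standard facts [11, 12]:

- complete reducibility, Weyl's character formula, and the PBW decomposition $U=U^-U^0U^+$;
- the presentation $V(\lambda)=U^-/\sum_i U^-F_i^{\lambda_i+1}$ for $\lambda=\sum\lambda_i\omega_i$;
- nondegeneracy of the Drinfeld pairing between $U^-$ and $U^+$;
- pointedness of the coalgebra $U$, whose group-like elements are the $K_\mu$.

There are two commuting actions of $U$ on $A$,
$$u\triangleright a=a_{(1)}\langle u,a_{(2)}\rangle,\qquad a\triangleleft u=\langle u,a_{(1)}\rangle a_{(2)} . \tag{4}$$
The algebra $D$ is $A\otimes U$ with the rule
$$ua=(u_{(1)}\triangleright a)\,u_{(2)},\qquad\text{equivalently}\qquad au=u_{(2)}\big(S^{-1}(u_{(1)})\triangleright a\big). \tag{5}$$
The formula $(ax)\triangleleft u=(a\triangleleft u)x$ makes $D$ a right $U$-module algebra [4, 5].

We shall have to keep track of degrees. Let $|\lambda|$ be the value of $\lambda$ on the sum of the positive coroots. Let $A_m$ be spanned by the coefficients of the $V(\lambda)$ with $|\lambda|\le m$. Let $U_m$ be spanned by the products $yK_\mu x$, where $y\in U^-$ and $x\in U^+$ are homogeneous of height at most $m$, and the coordinates of $\mu$ are at most $m$ in absolute value.

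Throughout, $m\ge1$, and $C$ denotes a positive integer independent of $m$ which may change from line to line. Weyl's formula and the PBW theorem give
$$\dim A_m\asymp m^n,\qquad \dim U_m\asymp m^n . \tag{6}$$
Moreover, $A_m$ is an $S$-stable subcoalgebra, $A_mA_l\subset A_{m+l}$, and $\Delta(U_m)\subset U_{Cm}\otimes U_{Cm}$.

We need a quantitative form of the duality between $A$ and $U$:
$$\textit{every nonzero }u\in U_m\textit{ pairs nontrivially with }A_{Cm}. \tag{7}$$
The proof is the usual one [11], with the weights bounded. Write $u=\sum y_ah_{ab}x_b$, where $h_{ab}\in U^0$ and $\{y_a\}$, $\{x_b\}$ are homogeneous bases of $U^-$, $U^+$. Among the weights of the $x_b$ that occur, choose a weight $\beta$ of maximal height.

Let $v$ be the highest vector of $V(\lambda)$, where all $\lambda_i\ge m$. Let $w$ be the lowest vector of $V(m\rho)$. Consider the part of $u(v\otimes w)$ whose second factor has weight $\beta-m\rho$. By (3) it equals
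$$\sum_{a}\ \sum_{\operatorname{wt}x_b=\beta}\kappa_{ab}\;h_{ab}(\lambda-m\rho+\beta)\;\,y_av\otimes x_bw,\qquad \kappa_{ab}\ne0 .$$
The vectors $y_av\otimes x_bw$ are linearly independent, since the defining relations of both modules have height greater than $m$.

Fix a nonzero $h_{ab}$ in this sum. As a function of $\lambda$, it is a combination of distinct characters $q^{(\mu,\lambda)}$. In each variable $\lambda_i$ at most $Cm$ different exponentials occur. By Vandermonde's determinant, the function cannot vanish on the whole box $m\le\lambda_i\le m+Cm$. Hence $u$ acts nontrivially on some $V(\lambda)\otimes V(m\rho)$ with $|\lambda|\le Cm$, which proves (7).

The algebra $D$ acts on $A$ by multiplications and by $\triangleright$, and this action is faithful. Indeed, suppose $\sum a_kx_k$ acts as zero. Then (7) gives $\sum\langle h_{(1)},a_k\rangle h_{(2)}x_k=0$ for all $h\in U$. Therefore
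$$0=\sum\langle h_{(1)},a_k\rangle S^{-1}(h_{(3)})h_{(2)}x_k=\sum\langle h,a_k\rangle x_k$$
for all $h$, and $\sum a_kx_k=0$. From now on we regard $D$ as a subalgebra of $\operatorname{End}A$.

## III. Right translations as inner operations

Put $R_u(a)=a\triangleleft u$. Then $R_{uv}=R_vR_u$ and
$$R_u\,t=(t\triangleleft u_{(1)})\,R_{u_{(2)}},\qquad t\in D. \tag{8}$$

Let $\operatorname{ad}(h)u=h_{(1)}uS(h_{(2)})$. Suppose that $\operatorname{ad}(U)u$ is finite-dimensional, with basis $\{x_k\}$. Define $c_k\in A$ by $\operatorname{ad}(S^{-1}h)u=\sum\langle h,c_k\rangle x_k$. Then
$$R_u=\sum_k c_kx_k\ \in D. \tag{9}$$
Relations of this kind between left and right vector fields are familiar from bicovariant calculus [4, 5]. To check (9), pair with $h\in U$:
$$\Big\langle h,\sum c_k(x_k\triangleright a)\Big\rangle=\sum\langle h_{(1)},c_k\rangle\langle h_{(2)}x_k,a\rangle=\langle h_{(3)}S^{-1}(h_{(2)})\,u\,h_{(1)},a\rangle=\langle uh,a\rangle .$$

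By a theorem of Joseph and Letzter [13], $\operatorname{ad}(U)K_{-2\lambda}$ is finite-dimensional for dominant $\lambda$. Hence $z_\lambda=R_{K_{-2\lambda}}$ belongs to $D$. These operators are invertible on $A$, and
$$z_\lambda z_\mu=z_{\lambda+\mu},\qquad z_\lambda\,t\,z_\lambda^{-1}=t\triangleleft K_{-2\lambda}. \tag{10}$$
Thus $z=z_\rho$ is normal in $D$. The localization (2) is the subalgebra of $\operatorname{End}A$ generated by $D$ and $z^{-1}$, and it contains all $z_{\omega_i}^{\pm1}$.

The elements $E_iK_{-2\rho}$ and $F_iK_iK_{-2\rho}$ are nonzero multiples of $\operatorname{ad}(E_i)K_{-2\rho}$ and $\operatorname{ad}(F_i)K_{-2\rho}$. By (9), it follows that $R_X\in\mathcal D$ for $X=E_i$ and $X=F_iK_i$. In both cases $\Delta X=X\otimes1+K_i\otimes X$, so (8) becomes
$$t\triangleleft X=R_X\,t-(t\triangleleft K_i)\,R_X . \tag{11}$$
If $t$ is a weight vector for $\triangleleft$, the right-hand side lies in the ideal of $\mathcal D$ generated by $t$.

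## IV. Simplicity and Bernstein's inequality

Let $W\subset\mathcal D$ be spanned by $1$, $z^{-1}$, $E_i$, $F_i$, $K_{\pm\omega_i}$ and the coefficients of the fundamental modules. This space generates $\mathcal D$, and
$$A_mU_m\subset W^{Cm},\qquad W^m\subset z^{-m}A_{Cm}U_{Cm}. \tag{12}$$
For the second inclusion, move the letters $z^{-1}$ to the left by (10), write $z^{-j}=z^{-m}z^{m-j}$, and reorder by (5). Together with (6), this gives $\operatorname{GKdim}\mathcal D=2n$.

The central statement of the paper is the following:
$$1\in W^{Cm}\,s\,W^{Cm}\qquad\textit{for every nonzero } s\in A_mU_m . \tag{13}$$
Here the right-hand side is a linear span, and $C$ depends neither on $m$ nor on $s$. Let us call $t$ *accessible* if $t\in W^{Cm}sW^{Cm}$ with such a constant. We prove (13) in three steps.

**First step.** Decompose $s$ into weight vectors for $\triangleleft$. On $A_mU_m$, conjugation by $z_{\omega_i}$ is diagonalizable with at most $Cm$ eigenvalues. Since $q$ is not a root of unity, these $r$ conjugations together separate the weights. Lagrange interpolation, applied to each of them in turn, shows that a nonzero weight component $s'$ of $s$ is accessible.

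The module $N=s'\triangleleft U$ is spanned by the vectors obtained from $s'$ by applying a word in the $E_i$ and then a word in the $F_iK_i$. The weights of $A_m$ have size at most $Cm$, so only words of length at most $Cm$ contribute. By (11), every element of $N$ is accessible.

**Second step.** Write $s'=\sum a_kx_k$ with linearly independent $x_k\in U_m$. Choose $u\in U$ such that
$$x=\sum\langle u,a_k\rangle x_k\neq0,$$
and put $b_k=a_k\triangleleft u$. The tensor $\sum b_{k(1)}\otimes b_{k(2)}x_k$ lies in $A_m\otimes N$, because pairing its first factor with any $h\in U$ gives $s'\triangleleft uh$. Therefore
$$x=\sum\varepsilon(b_k)x_k=\sum S(b_{k(1)})\,b_{k(2)}x_k\ \in A_mN .$$
So a nonzero element $x\in U_m$ is accessible.

**Third step.** By (5),
$$S(a_{(1)})\,x\,a_{(2)}=\langle x_{(1)},a\rangle\,x_{(2)},\qquad a\in A. \tag{14}$$
We have $\Delta x\in U_{Cm}\otimes U_{Cm}$. By (7), every linear functional on the first factor is given by some $a\in A_{Cm}$, with a larger $C$. Thus every element of
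$$J=\{(f\otimes\mathrm{id})\Delta x:\ f\in U^*\}\subset U_{Cm}$$
is accessible. This is a nonzero left coideal. Since $U$ is pointed, it contains some $K_\mu$. Multiplying by $K_{-\mu}\in U_{Cm}$, we obtain (13).

Every nonzero ideal of $\mathcal D$ meets $D$ nontrivially, so (13) shows that **$\mathcal D$ is simple**. The second and third steps take place inside $D$. They also show that
$$\textit{a nonzero ideal of }D\textit{ which is stable under }\triangleleft\textit{ equals }D. \tag{15}$$

Bernstein's inequality now follows by Joseph's counting argument (see [2, 14]). Let $M$ be generated by a finite-dimensional subspace $M_0\neq0$, and put $M_m=W^mM_0$. If a nonzero $s\in A_mU_m$ killed $M_{Cm}$, then (13) would give $M_0=0$. For a suitable $C$ we therefore have an injection
$$A_mU_m\hookrightarrow\operatorname{Hom}(M_{Cm},M_{2Cm}).$$
By (6), $(\dim M_{2Cm})^2$ is bounded below by a positive multiple of $m^{2n}$. Hence
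$$\operatorname{GKdim}M\ge n . \tag{16}$$
The same proof applies to right modules.

## V. Krull dimension

We first construct a convenient filtration, using two known results.

**(a)** The coefficients $u_j$ of the fundamental modules, taken in weight bases, can be given positive degrees with the following property. For suitable $q_{ij}\ne0$, each $u_iu_j-q_{ij}u_ju_i$ is a combination of products $u_au_b$ of smaller degree [15, §I.8].

**(b)** Order the PBW monomials of $U$ first by total height and then lexicographically, giving the $K_\mu$ degree zero. The associated graded algebra is a skew polynomial ring over $\mathbb C[P]$, in which the root vectors and the $K_\mu$ commute up to nonzero scalars [16].

By (5), a root vector commutes with $u_j$ up to a nonzero scalar, modulo terms $u_ax$ with $x\in U$ of smaller height. The elements $K_{\pm\omega_i}$ and $z^{-1}$ commute with all these generators up to nonzero scalars.

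Compare words in the generators first by the degree in (b), then by the degree in (a), and then by the number of letters $K_{\pm\omega_i}$ and $z^{-1}$. Any two generators then commute up to a nonzero scalar, modulo smaller words. Only finitely many strict inequalities are involved. The lexicographic degree can therefore be replaced by an integer degree which is positive on all generators.

For the resulting filtration, *$\operatorname{gr}\mathcal D$ is a connected graded quotient of a quantum polynomial ring.* In particular, $\mathcal D$ is noetherian, and part 1 is proved.

Let $e_1,e_2,\dots$ be the degrees of the generators. As in the commutative case, every finitely generated graded $\operatorname{gr}\mathcal D$-module has Hilbert series $p(t)/\prod(1-t^{e_i})$, where $p$ has integer coefficients. Thus a nonzero finitely generated $\mathcal D$-module has an integer Gelfand–Kirillov dimension $\delta$. It also has a positive multiplicity, which is additive in dimension $\delta$ and has bounded denominator.

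Consequently, only a bounded number of factors in a chain of submodules can have dimension $\delta$. For $\delta=n$, inequality (16) gives finite length, which completes part 2. Induction on $\delta$ gives $\operatorname{Kdim}M\le\operatorname{GKdim}M-n$, and so
$$\operatorname{Kdim}\mathcal D\le n\qquad\text{on both sides.} \tag{17}$$

For the reverse inequality we recall why $A$ has a chain of prime ideals of length $n$ (cf. [12]). Let $U_i^-$ be generated by $U^0$ and $F_i$, and let $U_i^+$ be generated by $U^0$ and $E_i$. For a reduced word $i_1,\dots,i_\nu$ of the longest Weyl group element, put
$$H_0=U^0,\qquad H_j=U^-_{i_j}\cdots U^-_{i_1},\qquad H_{\nu+j}=H_\nu\,U^+_{i_1}\cdots U^+_{i_j}\qquad(1\le j\le\nu).$$
Let $I_j\subset A$ be the annihilator of the subcoalgebra $H_j$.

The iterated coproduct embeds $A/I_j$ into a tensor product of restrictions of $A$ to the $U_i^\pm$. By the Drinfeld pairing, each restriction lies in a skew polynomial ring in one variable over $\mathbb C[P]$. Hence $A/I_j$ is a domain.

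The inclusions $I_j\subset I_{j-1}$ are strict. Let $v$ be the highest vector of $V(\rho)$, and let $\xi$ be the dual weight vector. For $j\le\nu$, the space $H_jv$ is the Demazure module with lowest weight $s_{i_j}\cdots s_{i_1}\rho$, so these spaces increase strictly. Since $\xi H_\nu=\mathbb C\xi$, the same holds for the spaces $\xi H_{\nu+j}$ in the right module $V(\rho)^*$.

Finally, $A/I_0=\mathbb C[P]$ has a chain of primes of length $r$. As $A$ is noetherian by (a), we get $\operatorname{Kdim}A\ge2\nu+r=n$ on both sides.

It remains to show that $\mathcal D$ is faithfully flat over $A$ on both sides. By (5), $D$ is free over $A$ on either side. So $\mathcal D=\bigcup Dz^{-m}=\bigcup z^{-m}D$ is flat. For a right $A$-module $M$,
$$(M\otimes_A\mathcal D)\otimes_{\mathcal D}A=M ,$$
which gives faithfulness on one side.

For the other side, take the right $D$-module $A'=D/(\ker\varepsilon_U)D$. As a right $A$-module it is $A$, and by (5) an element $u\in U$ acts as $S^{-1}(u)\triangleright$. Since $z$ commutes with $U$, the element $1\cdot z$ is $U$-invariant, and hence is a scalar.

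This scalar is not zero. Otherwise the normal element $z$ would annihilate $A'$. But the annihilator of $A'$ is a proper ideal, and it is stable under $\triangleleft$ because $(\ker\varepsilon_U)D$ is stable and
$$t'\,(t\triangleleft u)=\big((t'\triangleleft S(u_{(1)}))\,t\big)\triangleleft u_{(2)} .$$
By (15) the annihilator is zero.

Now (10) shows that $z$ acts invertibly on $A'$. Thus $A'$ is a right $\mathcal D$-module, and $A'\otimes_{\mathcal D}(\mathcal D\otimes_AM)=M$ for every left $A$-module $M$. Faithful flatness embeds the lattices of one-sided ideals of $A$ into those of $\mathcal D$. Together with (17), this gives $\operatorname{Kdim}\mathcal D=n$ on both sides.

## VI. Global dimension

We first show that the global dimension is finite. By Lorenz and Lorenz [17], the global dimension of a Hopf algebra is the projective dimension of its trivial module, and
$$\operatorname{gldim}(A\rtimes U)\le\operatorname{gldim}A+\operatorname{gldim}U .$$
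Localization does not increase global dimension. By (b), the algebra $U$ and its Borel subalgebras have finite global dimension. It therefore suffices to treat the trivial $A$-module.

To cover every $q$ under consideration, we give the argument, using the quantum big cell (cf. [12, 18]). For $\lambda\in P$ and homogeneous functionals $\varphi$ on $U^-$ and $\psi$ on $U^+$, define functionals on the two Borel subalgebras by
$$[\varphi,\lambda](yK_\mu)=\varphi(y)\,q^{(\lambda,\mu)},\qquad [\lambda,\psi](K_\mu x)=q^{(\lambda,\mu)}\psi(x).$$
Their spans $B_-$ and $B_+$ are algebras. The Drinfeld pairing identifies them with Borel subalgebras of $U$, up to reversal of the product.

Write $e^\lambda$ for $[\varepsilon,\lambda]$ or $[\lambda,\varepsilon]$. Multiplication by $e^\lambda$ on either side shifts the weight parameter by $\lambda$, up to a nonzero scalar. The formula $\iota(a)(u\otimes u')=\langle uu',a\rangle$ embeds $A$ into the subalgebra
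$$B=\operatorname{span}\{[\varphi,\lambda]\otimes[\lambda,\psi]\}\subset B_-\otimes B_+$$
of functionals balanced over $U^0$. The algebra $B_-\otimes B_+$ is free over $B$ on both sides, with basis $e^\lambda\otimes1$.

Fix $\varphi$ and $\psi$. If all $\lambda_i$ are large, the presentation of $V(\lambda)$ shows that $[\varphi,\lambda]\otimes e^\lambda$ and $e^\lambda\otimes[\lambda,\psi]$ come from matrix coefficients of $V(\lambda)$. Multiplying such elements, we find that $[\varphi,\lambda]\otimes[\lambda,\psi]\in\iota(A)$ whenever all $\lambda_i$ are large enough.

The element $c=e^\rho\otimes e^\rho$ lies in $\iota(A)$ and is invertible in $B$. We have just shown that, for each $b\in B$, both $bc^m$ and $c^mb$ lie in $\iota(A)$ for large $m$. Thus $B=A[c^{-1}]$ is an Ore localization, and $B_-\otimes B_+$ is flat over $A$.

A finite projective resolution of the trivial $(B_-\otimes B_+)$-module is therefore a finite flat resolution of the trivial $A$-module. Since $A$ is noetherian, this module has finite projective dimension. Hence $\operatorname{gldim}\mathcal D<\infty$.

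To find the exact value, we apply a theorem of Yekutieli and Zhang [19, §6]. Suppose that an algebra has a filtration whose associated graded algebra is connected and noetherian. Suppose also that every graded prime quotient of the latter, other than $\mathbb C$, has a nonzero homogeneous normal element of positive degree. Then the algebra has an Auslander dualizing complex which is Macaulay for Gelfand–Kirillov dimension.

These hypotheses hold for $\mathcal D$ by Sect. V. We obtain a bounded complex $\mathcal R$ of bimodules, with cohomology finitely generated on both sides. For each nonzero finitely generated left module $M$, the right modules $\operatorname{Ext}^j(M,\mathcal R)$ are finitely generated, and
$$\operatorname{GKdim}\operatorname{Ext}^j(M,\mathcal R)\le-j,\qquad \min\{j:\operatorname{Ext}^j(M,\mathcal R)\ne0\}=-\operatorname{GKdim}M . \tag{18}$$

As in [20], simplicity forces $\mathcal R$ to be concentrated in one degree. Let $\Omega\neq0$ be any bimodule which is finitely generated on both sides. Its left torsion submodule is a subbimodule, finitely generated on the right, so it is killed by one regular element. By simplicity it is zero. Therefore $\Omega$ embeds in a free left module, and its trace ideal is all of $\mathcal D$. The same holds on the right. So $\Omega$ is a generator on each side, and has dimension $2n$.

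Now apply (18) to $M=\mathcal D$. A nonzero $H^j(\mathcal R)$ must satisfy both $j\le-2n$ and $j\ge-2n$. Hence $\mathcal R=\Omega[2n]$ for such a bimodule $\Omega$.

Let $M\ne0$ be finitely generated, of projective dimension $p$. Then $\operatorname{Ext}^p(M,\mathcal D)\ne0$. Since $\mathcal D$ is a direct summand of a power of $\Omega$, also $\operatorname{Ext}^p(M,\Omega)\ne0$. Inequalities (16) and (18) give
$$n\le\operatorname{GKdim}\operatorname{Ext}^p(M,\Omega)\le2n-p ,$$
so $p\le n$.

The cyclic module $A=\mathcal D\cdot1$ satisfies $W^m\cdot1\subset A_{Cm}$. By (6) and (16) it has dimension $n$. Then (18) gives $\operatorname{Ext}^n(A,\Omega)\ne0$. Therefore $\operatorname{gldim}\mathcal D=n$, and part 3 is proved.

## VII. The role of localization and comparison with other approaches

We now prove part 4. Filter $D$ by the degree in (b), placing $A$ in degree zero. The algebra $A\subset B_-\otimes B_+$ is a domain. By (5), $\operatorname{gr}D$ is an iterated skew polynomial and skew Laurent extension of $A$, so it is a domain too. Hence all units of $D$ have degree zero.

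In the expression (9) for $z$, the $c_k$ are linearly independent, because $K_{-2\rho}$ generates the module spanned by the $x_k$. This module contains $E_iK_{-2\rho}$, so $z$ has positive degree. Thus $zD=Dz$ is a nonzero proper ideal. The theorem is proved.

For a torus, $z$ is already invertible, and the corresponding statements are those of McConnell and Pettit [7]. Holonomic modules in that case were studied by Sabbah [8].

For semisimple groups, the approach of [9, 10] uses deformation quantization and the symplectic geometry of the classical limit. It yields finiteness theorems which are not considered here. Our argument makes no use of the classical limit, and applies equally to algebraic and transcendental $q$. Noetherianity of Heisenberg doubles and related algebras is not new; see, for example, [21].

The passage from an estimate such as (13) to bounds on dimensions follows Joseph's argument and Bavula's theory of filter dimension [14]. The projection in the second step is the one used in the fundamental theorem of Hopf modules. What is added here is the linear estimate (13) for every semisimple quantum group, and the exact dimensions that follow from it.

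We have not determined the global and Krull dimensions of the unlocalized algebra $D$, nor the least growth of its $z$-torsion modules.
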